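\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\lie}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Cyclic opposite modules over operads as models for homotopy calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

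\begin{abstract}
By a theorem of Kowalzig, an operad with multiplication and a cyclic opposite module over it give rise to a noncommutative differential calculus on (co)homology. We upgrade this construction to an equivalence. Over a field of any characteristic, passing to normalised (co)chains identifies the homotopy theory of such pairs, formed in ungraded vector spaces, with that of algebras over the Kontsevich-Soibelman operad without (co)homology in negative degrees. We deduce that all calculi over a field come from cyclic opposite modules if and only if the characteristic is zero. Over an arbitrary commutative ring we realise the homotopy calculi that satisfy an additional projectivity condition. Over a Noetherian ring, the equivalence holds precisely when the ring is a finite product of fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cartan calculus of multivector fields and forms has counterparts in many algebraic (co)homology theories. Lifting it to the level of chains is the subject of Deligne's conjecture and its variants; see, for instance, \cite{BatBer, DolTamTsy, GerVor, KonSoi, McCSmi}. A common source of such calculi is the main result of Kowalzig \cite{Kow}: if $\cO$ is an operad with multiplication in modules over a commutative ring $k$, and $\cM$ is a cyclic unital opposite $\cO$-module, then $(H^\bullet(\cO),H_\bullet(\cM))$ is a noncommutative differential calculus. We call $(\cO,\cM)$ a \emph{pair}.

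\subsection{Aims and objectives}

A pair is a rigid object. The modules $\cO(n)$ and $\cM(n)$ carry neither a grading nor a differential, and all axioms hold strictly. Whereas \cite{Kow} shows that this structure suffices for a calculus, we ask exactly how much it produces, and which calculi are obtained. Over a field, the answer is that pairs and chain-level calculi are the same thing up to homotopy, apart from the evident restriction on degrees.

\subsection{The homotopy calculus of a pair}

Let $\cK$ be the two-coloured Kontsevich-Soibelman dg operad, with the unit included as a nullary operation (Definition \ref{def:K}). Its operations of positive arity model the chains on the spaces of little discs in a disc and on a cylinder. A $\cK$-algebra $(V,\Omega)$ will be called a \emph{homotopy calculus}. In \S\ref{sec:K} we record:

\begin{prop}\label{intro:action}
Over any commutative ring, the normalised complexes $(\bar\cO^\bullet,\bar\cM_\bullet)$ of a pair form a homotopy calculus, which induces Kowalzig's calculus on (co)homology.
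\end{prop}

Call $(V,\Omega)$ \emph{nonnegative} if $H^n(V)=0$ and $H_n(\Omega)=0$ for $n<0$. Morphisms of pairs and of homotopy calculi are taken to be covariant in the first entry and contravariant in the second, as in the projection formula for the cap product. A morphism is a \emph{weak equivalence} if it induces isomorphisms on cohomology and homology. Our main result, proved in \S\ref{sec:ungraded}, is:

\begin{theorem}\label{intro:main}
Let $k$ be a field. The functor $(\cO,\cM)\mapsto(\bar\cO^\bullet,\bar\cM_\bullet)$, from pairs to nonnegative homotopy calculi, induces an equivalence of Dwyer-Kan localisations at the weak equivalences. In particular, every nonnegative homotopy calculus is weakly equivalent to that of a pair, and this pair is unique up to weak equivalence.
\end{theorem}

For Hochschild (co)chains of an algebra, the action of $\cK$ is due to Kontsevich and Soibelman \cite{KonSoi}. See also \cite{Che, DolTamTsy, Wil}, and \cite{Hor, Iwa} for ring spectra and stable categories. For general pairs, the strongest chain-level result we know of is that of Fiorenza and Kowalzig \cite{FioKow}, who add the Gel'fand-Daletski\u\i-Tsygan homotopy to the operators of \cite{Kow}. Proposition \ref{intro:action} amounts to observing that the construction of \cite{BatBer, DolTamTsy, McCSmi} uses only the axioms of a pair. The new content is the converse. Its prototype is the comparison of cyclic modules with mixed complexes by Dwyer and Kan \cite{DwyKan2}, which concerns modules over the associative operad.

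The proof has two steps. We first realise a homotopy calculus by a \emph{differential graded} pair whose (co)simplicial operators are all quasi-isomorphisms. Locally constant objects of this kind are familiar from \cite{BatWhi}. We then remove the internal grading. The key point is that attaching a cell of nonnegative degree to the operad, and coinducing the module, changes neither the total cohomology nor the total homology. This step is in the spirit of the Kan-Thurston theorem \cite{KanThu} and of the treatment of coconnective derived rings by Mathew and Mondal \cite{MatMon}.

\subsection{Applications and examples}

In \S\ref{sec:calculi} we determine the image of Kowalzig's construction on (co)homology. Let $\cK_+\subset\cK$ be obtained by omitting the nullary operation.

\begin{theorem}\label{intro:calculi}
A calculus over a field $k$ is isomorphic to $(H^\bullet(\cO),H_\bullet(\cM))$ for some pair if and only if it is the homology of a $\cK_+$-algebra. Every calculus over $k$ has this property if and only if $k$ has characteristic zero.
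\end{theorem}

In \S\ref{sec:rings} we examine the hypothesis on the ground ring. Call a complex $X$ \emph{light} if $\Hom_k(X,-)$ preserves the vanishing of $H_n$ for all $n<0$. By an \emph{$E_2$-algebra} we mean an algebra over the cochain part of $\cK$, which is an $E_2$-operad by \cite{BatBer, McCSmi}.

\begin{theorem}\label{intro:rings}
Let $k$ be a commutative ring.
\begin{enumerate}
\item[(i)] A nonnegative homotopy calculus $(V,\Omega)$ is weakly equivalent to that of a pair whenever $V$ is quasi-isomorphic to a light complex. For $k=\mathbb Z$, it suffices that $H^0(V)$ be free.
\item[(ii)] The functor $\cO\mapsto\bar\cO^\bullet$, from operads with multiplication to $E_2$-algebras without negative cohomology, induces an equivalence of localisations if and only if $k$ is von Neumann regular. Otherwise it is not even essentially surjective.
\item[(iii)] If $k$ is Noetherian, the conclusion of Theorem \ref{intro:main} holds if and only if $k$ is a finite product of fields.
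\end{enumerate}
\end{theorem}

We do not decide whether Theorem \ref{intro:main}, including the modules, holds over non-Noetherian von Neumann regular rings.

\section{Preliminaries}

Unless stated otherwise, $k$ is any commutative ring. Complexes are unbounded cochain complexes of $k$-modules, with $X_n:=X^{-n}$, and $\pm$ denotes a Koszul sign. A complex is \emph{connective} if $H_n=0$ for $n<0$, and \emph{coconnective} if $H^n=0$ for $n<0$. For operads, their modules and (co)simplicial objects, such adjectives are meant componentwise.

\subsection{Noncommutative differential calculi}

\begin{definition}[{\cite[Def.~2.1]{Kow}}]
A \emph{calculus} consists of a unital Gerstenhaber algebra $V=\bigoplus_{p\ge0}V^p$ and a graded module $\Omega=\bigoplus_{n\ge0}\Omega_n$. The latter carries a unital action $\iota$ of $(V,\smallsmile)$, an action $\lie$ of the Lie algebra $V[1]$, and a square-zero map $B:\Omega_n\to\Omega_{n+1}$, such that
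$$[\iota_\psi,\lie_\varphi]=\iota_{\{\psi,\varphi\}},\qquad \lie_\varphi=[B,\iota_\varphi].$$
\end{definition}

\subsection{Operads and cyclic opposite modules}

A \emph{dg operad with multiplication} is a nonsymmetric operad $\cP$ in complexes, with identity $\one$, together with cocycles $\mu\in\cP(2)$ and $e\in\cP(0)$ of degree zero such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\one$. It is a cosimplicial object: for $\varphi\in\cP(n)$ and $1\le i\le n$,
$$d^0\varphi=\mu\circ_2\varphi,\quad d^i\varphi=\varphi\circ_i\mu,\quad d^{n+1}\varphi=\mu\circ_1\varphi,\quad s^{i-1}\varphi=\varphi\circ_ie.$$

The \emph{cyclic category} $\Lambda_\cP$ of $\cP$ (compare \cite{Ang}) is the dg category with objects $n\ge0$ and
$$\Lambda_\cP(n,m)=\bigoplus_{p_0+\dots+p_m=n+1}\cP(p_0)\otimes\dots\otimes\cP(p_m)\otimes k[t]/(t^{n+1}-1).$$
We view $(\varphi_0,\dots,\varphi_m)t^a$ as a forest on a cylinder, with roots $0,\dots,m$ and cyclically numbered leaves $0,\dots,n$. The power of $t$ records the position of leaf $0$. Composition is grafting, with
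\begin{equation}\label{eq:rotate}
t\,(\varphi_0,\dots,\varphi_m)=\pm(\varphi_m,\varphi_0,\dots,\varphi_{m-1})\,t^{p_m}.
\end{equation}

\begin{definition}
A \emph{dg pair} $(\cP,\cN)$ is a dg operad with multiplication together with a $\Lambda_\cP$-module, that is, a dg functor $\cN$ from $\Lambda_\cP$ to complexes. A morphism $(\cP,\cN)\to(\cP',\cN')$ consists of a morphism $\cP\to\cP'$ preserving $\mu$ and $e$, and a $\Lambda_\cP$-linear map $\cN'\to\cN$. A \emph{pair} is a dg pair concentrated in degree zero.
\end{definition}

This agrees with \cite[Def.~3.1]{Kow}. There one has operators $\varphi\bullet_i-$ on $\cM(n)$, for $\varphi\in\cO(p)$ and $0\le i\le n-p+1$. Their relations say that the forests $(\one,\dots,\varphi,\dots,\one)$ generate an action of all unrotated forests. In addition, $t^{n+1}=\id$, and $t(\varphi\bullet_ix)=\varphi\bullet_{i+1}tx$ for $i\le n-p$. Iteration gives $\varphi\bullet_{n-p+1}x=t^{n-p+1}(\varphi\bullet_0t^px)$, and hence $t(\varphi\bullet_{n-p+1}x)=\varphi\bullet_0t^px$. Together, these rules for $t$ are equivalent to \eqref{eq:rotate}.

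As in \cite[Prop.~3.5]{Kow}, a module $\cN$ is a simplicial object, with $d_i=\mu\bullet_i-$ for $i<n$, $d_n=\mu\bullet_0t(-)$, and $s_i=e\bullet_{i+1}-$. Accordingly, $\Lambda_\cP(n,m)$ is cosimplicial in $n$. For $i\le n$, the coface $d^i$ splits leaf $i$ into leaves $i,i+1$, whereas $d^{n+1}$ splits leaf $0$ into leaves $n+1,0$.

\subsection{Totalisation and realisation}

Let $D^n$ be the normalised chain complex of the $n$-simplex. For a cosimplicial object $X$ and a simplicial object $Y$ in complexes, put
$$\Tot X=\Hom_\Delta(D,X),\qquad |Y|=D\otimes_\Delta Y.$$
These are the product and direct sum total complexes, respectively, of the normalised bicomplexes. Both functors are exact and preserve componentwise quasi-isomorphisms. For a pair, $\Tot\cO=\bar\cO^\bullet$ and $|\cM|=\bar\cM_\bullet$, after a degreewise rescaling by signs. A morphism of dg pairs is a \emph{weak equivalence} if it induces quasi-isomorphisms on $\Tot$ and $|-|$.

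The next lemma is a form of the extra degeneracy argument.

\begin{lem}\label{lem:contract}
Let $X$ be a cosimplicial object in dg modules over a dg category. Let $Y^n=\bigoplus_{j=0}^nY^{n,j}\subset X^n$ be submodules such that
\begin{equation}\label{eq:wall}
d^iY^{n,j}\subset Y^{n+1,j+1}\quad(i\le j),\qquad d^iY^{n,j}\subset Y^{n+1,j}\quad(i>j).
\end{equation}
Then the inclusion $Y\to X$ is null-homotopic for $\partial=\sum(-1)^id^i$. If $Y=X$, then $\Tot X$ is acyclic, and so is $|\Hom(X,N)|$ for every dg module $N$.
\end{lem}

\begin{proof}
Put $h=(-1)^{j-1}s^{j-1}$ on $Y^{n,j}$, where $s^{-1}:=0$. By \eqref{eq:wall} and the cosimplicial identities, on $Y^{n,j}$ we have
\begin{align*}
h\partial&=\sum_{i\le j}(-1)^{i+j}s^jd^i+\sum_{i>j}(-1)^{i+j-1}s^{j-1}d^i\\
&=\id+\sum_{i=0}^n(-1)^{i+j}d^is^{j-1}=\id-\partial h.
\end{align*}
For $Y=X$ this is a contraction. It survives additive functors and passes to normalised complexes, which are natural retracts.
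\end{proof}

For a tower of surjections of complexes we have Milnor's exact sequence
$$0\to{\lim}^1H_{q+1}\to H_q\lim\to\lim H_q\to0.$$
If the first term and all kernels of the tower are connective, then the maps on $H_0$ are onto, so the limit is connective.

\begin{lem}\label{lem:limits}
\begin{enumerate}
\item[(i)] Let a cosimplicial object $X$ have an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ whose quotients are coconnective with acyclic totalisation. Then $X$ is coconnective and $\Tot X$ is acyclic.
\item[(ii)] Let $\cdots\to Y_1\to Y_0$ be surjections of simplicial objects whose kernels are connective with acyclic realisation. Then the kernel of $\lim Y_w\to Y_0$ is connective, and $|\lim Y_w|\to|Y_0|$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The claim holds for each $F_w$ by induction, so $X$ is coconnective. For a coconnective object, $H^q\Tot$ is computed by the quotient complex involving only cosimplicial degrees $\le q+1$. That quotient commutes with filtered unions.

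(ii) Passing to kernels, we may assume $Y_0=0$. Then each $|Y_w|$ is acyclic, and the $Y_w$ and their limit are connective. For a connective object, $H_q$ and $H_{q+1}$ of the realisation are computed by the subcomplex involving only simplicial degrees $\le q+2$. That subcomplex is an exact functor commuting with limits, so Milnor's sequence gives $H_q|\lim Y_w|=0$.
\end{proof}

Recall that $X$ is light if $\Hom_k(X,Y)$ is connective for every connective $Y$.

\begin{lem}\label{lem:light}
Projective modules placed in a degree $\ge0$ are light. Direct sums and tensor products of light complexes are light. So is a complex with an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ that splits as graded modules and has light quotients. Light complexes are K-projective and coconnective. Over a finite product of fields, all coconnective complexes are light.
\end{lem}

\begin{proof}
The first claim is clear, and the closure properties follow from adjunction and Milnor's sequence. Testing on all shifts of an acyclic complex gives K-projectivity. Testing on an injective cogenerator $J$ gives coconnectivity, as $H_n\Hom_k(X,J)=\Hom_k(H^nX,J)$. Over a finite product of fields, a complex is homotopy equivalent to its cohomology, which is projective.
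\end{proof}

\section{The homotopy calculus structure on a cyclic opposite module}\label{sec:K}

\subsection{The operad of natural operations}

Let $\cF_r$ be the dg operad with multiplication freely generated by $r$ cosimplicial maps $D\to\cF_r$. Let
$$X_r^n\subset\cF_r(n),\qquad Y_r^n\subset|\Lambda_{\cF_r}(n,-)|$$
be the summands that are linear in each of the $r$ copies of $D$. Both are cosimplicial in $n$ and carry an action of $\Sigma_r$.

\begin{definition}\label{def:K}
For $r\ge0$, put $\cK(r)=\Tot X_r$ and $\cK(r;1)=\Tot Y_r$.
\end{definition}

The first family is the condensation of \cite{BatBer, McCSmi}. The second is a complex of formal operations in the manner of \cite{Wah}.

\begin{prop}\label{prop:action}
These complexes form a two-coloured dg operad $\cK$, which acts naturally on $C(\cP,\cN):=(\Tot\cP,|\cN|)$ for every dg pair.
\end{prop}

\begin{proof}
An element of $\Tot\cP$ is a graded cosimplicial map $D\to\cP$. Substituting such maps for the generators gives chain maps
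$$X_r^n\otimes(\Tot\cP)^{\otimes r}\to\cP(n),\qquad Y_r^n\otimes(\Tot\cP)^{\otimes r}\otimes\cN(n)\to|\cN|,$$
compatible with the (co)simplicial operators in $n$. For $c\in D^n$, $x\in\cN(n)$, and $\kappa$ in $\cK(r)$ or $\cK(r;1)$, respectively, we may therefore define
$$\kappa(\vec\varphi)(c)=\pm\kappa(c)(\vec\varphi),\qquad\kappa(\vec\varphi)(c\otimes x)=\pm\kappa(c)(\vec\varphi,x).$$
One recovers $\kappa$ from this operation by taking for $\vec\varphi$ the generators in $\Tot\cF_r$, and for $x$ the identity of $n$ in $\Lambda_{\cF_r}(n,-)$. A composite of two such operations is again given by substitution into multilinear expressions, and hence by a unique element of $\cK$. This defines the composition of $\cK$. The operad axioms hold because they hold for the operations.
\end{proof}

\begin{rem}\label{rem:ops}
The homogeneous components of $D$ corepresent the normalised parts of a cosimplicial module. Thus the elements of $\cK$ are exactly the multilinear operations on the normalised complexes of pairs that are built from $\circ_i,\bullet_i,t,\mu,e$. They include the operators $\smallsmile,\{\cdot,\cdot\},\iota,\lie,S,B$ of \cite{Kow}, which gives Proposition \ref{intro:action}. Moreover, $\cK(0)=ke$. The bracket is a cocycle in $\cK(2)$, and $\{e,\cdot\}=0$ because $\varphi\circ_ie=0$ for normalised $\varphi$.
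\end{rem}

A homotopy calculus $(V,\Omega)$ is the same as an $E_2$-algebra $V$ together with a left dg module $\Omega$ over the enveloping dg algebra $U(V)=\cK(-;1)\circ_\cK V$. A morphism $(V,\Omega)\to(V',\Omega')$ consists of a morphism $V\to V'$ and a $U(V)$-linear map $\Omega'\to\Omega$. With this convention, $C$ is a functor.

\begin{rem}
A map that is covariant in both entries factors as a map of modules followed by a change of algebra. The first is a morphism in our sense when read backwards, and the second is one as it stands. Hence the weak equivalence classes, of pairs and of homotopy calculi, do not depend on the choice of variance.
\end{rem}

\subsection{Words}

We use the integer strings of \cite[\S2]{BatBer}. Consider the monomials of arity $n$ in $\mu$, $e$ and generators $y_1,\dots,y_r$ of arities $p_1,\dots,p_r$, with each $y_i$ occurring once. Write an input as a bar, $e$ as the empty word, and $\mu$ as concatenation. Write $y_i(w_1,\dots,w_p)$ as $i\,w_1\,i\cdots i\,w_p\,i$. This identifies the monomials with the words having $n$ bars, $p_i+1$ occurrences of each letter $i$, and no subsequence $ijij$ with $i\ne j$.

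Substituting a coface or codegeneracy of a generator for $y_i$ deletes or doubles the corresponding occurrence of $i$. So the words form an $r$-fold simplicial set $S_r^n$, and $X_r^n$ is the cellular chain complex of its geometric realisation.

Similarly, write a forest $(w_0,\dots,w_m)t^a$ with $n+1$ leaves as the cyclic word $w_0\,0\,w_1\,0\cdots w_m\,0$, remembering the numbering of the occurrences of each letter. Cut it open at the bar of leaf $0$, and erase that bar. The faces and degeneracies in $m$ delete and double occurrences of the letter $0$. We obtain an $(r+1)$-fold simplicial set $T_r^n$ of words with $n$ bars, whose cellular chain complex is $Y_r^n$.

In both cases bars may be inserted anywhere, and the map induced by $[n]\to[0]$ erases them.

\begin{lem}\label{lem:constant}
The maps
$$\cK(r)\to X_r^0\leftarrow X_r^n,\qquad\cK(r;1)\to Y_r^0\leftarrow Y_r^n$$
are $\Sigma_r$-equivariant homotopy equivalences. Moreover, $X_r^n$ and $Y_r^n$ are bounded complexes of free $k[\Sigma_r]$-modules.
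\end{lem}

\begin{proof}
There are finitely many nondegenerate words, and $\Sigma_r$ permutes them freely. This proves the last claim.

As $S_0^n$ is a point, let $Z^n$ denote the realisation of $S_r^n$ with $r\ge1$, or of $T_r^n$, and let $\ell$ be the number of distinct letters. We follow the prismatic argument of \cite{McCSmi}. A point of $Z^n$ is uniquely given by a nondegenerate word with positive lengths assigned to the occurrences, summing to $1$ for each letter. Lay the word out on $[0,\ell]$, and let $u_1\le\dots\le u_n$ be the positions of the bars. Erasing the bars and recording their positions defines a continuous map $Z^n\to Z^0\times\Delta^n$. It is bijective: the inverse places bars at the $u_i$, and cuts an occurrence in two whenever a bar falls in its interior. By compactness it is a homeomorphism.

Thus $X_r^n\to X_r^0$ and $Y_r^n\to Y_r^0$ are quasi-isomorphisms between bounded complexes of free $k[\Sigma_r]$-modules. They are therefore equivariant homotopy equivalences.

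The kernel $K$ of the map from $X_r$ to the constant object $X_r^0$ now has equivariantly contractible components, and hence contractible normalised components. Contractions of the latter define an operator $h$ on $\Tot K$ such that $dh+hd$ is the identity plus a term raising the cosimplicial degree. This null-homotopic map is invertible, so $\Tot K$ is equivariantly contractible. It is the kernel of the degreewise split surjection $\cK(r)\to X_r^0$, which is therefore an equivariant homotopy equivalence. The same argument applies to $Y_r$.
\end{proof}

These trees and cylindrical forests are the ones from which the Kontsevich-Soibelman operad is built in \cite[\S4.1]{DolTamTsy} and \cite[\S4]{Che}. That operad is our $\cK_+$. We shall use the following result only for the assertion on characteristic zero in Theorem \ref{intro:calculi}.

\begin{theorem}[{\cite[\S11]{KonSoi}; see also \cite[\S4]{DolTamTsy}, \cite{Wil}}]\label{thm:KS}
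Over a field of characteristic zero, $\cK_+$ is connected by zigzags of quasi-isomorphisms both to the chains on the operad of little discs on a cylinder and to its own homology. The latter is the operad of calculi without unit, with generators the classes of $\smallsmile,\{\cdot,\cdot\},\iota,\lie,B$.
\end{theorem}

\section{The dg pair associated to a homotopy calculus}

\subsection{The operad}

Call an $E_2$-algebra $V$ \emph{cellular} if, as a graded algebra, it is free on a graded module $G$ with a homogeneous basis, and if the basis elements have integer weights $\ge1$ such that $dg$ is a sum of terms of smaller total weight than $g$.

Every $E_2$-algebra $V$ has a natural cellular resolution $QV\to V$. Start with $Q_0=ke$. Obtain $Q_{i+1}$ from $Q_i$ by adjoining a generator $g$, with $dg=z$ and $g\mapsto v$, for each homogeneous cocycle $z\in Q_i$ and each primitive $v\in V$ of its image. Give $g$ a weight larger than those occurring in $z$. Then $QV=\bigcup Q_i$ maps to $V$ by a quasi-isomorphism.

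For cellular $V$, let $FV$ be the graded operad with multiplication freely generated by the cosimplicial graded module $D\otimes G$. The tautological map $G\to\Tot FV$ extends to a map $\eta:V\to\Tot FV$ of graded algebras. Equip $FV$ with the derivation
$$d(c\otimes g)=dc\otimes g\pm\eta(dg)(c),$$
the unique one for which $\eta$ commutes with $d$. It squares to zero on generators, hence everywhere. By construction, morphisms $FV\to\cP$ correspond to morphisms $V\to\Tot\cP$. In particular, $F$ is a functor.

Put $U=U(V)$ and $W(n)=|\Lambda_{FV}(n,-)|$. By Proposition \ref{prop:action} and $\eta$, each $W(n)$ is a $U$-module, contravariantly functorial in $n\in\Lambda_{FV}$. Let $U\to W(0)$ be given by acting on the identity of $0$.

\begin{lem}\label{lem:FV}
The maps
$$V\to FV(0)\leftarrow FV(n),\qquad U\to W(0)\leftarrow W(n)$$
are homotopy equivalences of complexes. The map $\eta$ is a quasi-isomorphism, and each $FV(n)$ is K-projective.
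\end{lem}

\begin{proof}
As graded modules, $V$, $FV(n)$, $U$ and $W(n)$ have the form $\bigoplus_rR_r\otimes_{\Sigma_r}G^{\otimes r}$, where $R_r$ is $\cK(r)$, $X_r^n$, $\cK(r;1)$ and $Y_r^n$, respectively. Filter by total weight. On the quotients only the differential of $R_r$ remains, so there the four maps are homotopy equivalences by Lemma \ref{lem:constant}. Each cone thus has an exhaustive, degreewise split filtration with contractible quotients. It is then isomorphic to their direct sum, and so is contractible.

It follows that $\Tot FV\to FV(0)$ is a quasi-isomorphism, and hence so is $\eta$. Finally, the weight quotients of $FV(n)$ are direct sums of bounded complexes of free modules, which gives K-projectivity.
\end{proof}

\subsection{The module}

\begin{prop}\label{prop:dg}
There is a functor $\Phi$ from homotopy calculi to dg pairs such that $C\Phi$ and $\Phi C$ are connected to the identity functors by natural weak equivalences. If $\Phi(V,\Omega)=(\cP,\cN)$, then each $\cP(n)$ is K-projective and quasi-isomorphic to $V$, and each $\cN(n)$ is quasi-isomorphic to $\Omega$.
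\end{prop}

\begin{proof}
Put $\cP=FQV$, and form $U$ and $W$ for the cellular algebra $QV$. Let $\mathrm{Bar}(U)\to U$ be the two-sided bar resolution, and let
$$j:\Omega\to\hat\Omega:=\Hom_U(\mathrm{Bar}(U),\Omega)$$
be the induced quasi-isomorphism of $U$-modules. For a $U$-module $N$, the complex $\Hom_U(N,\hat\Omega)$ has a complete filtration with quotients $\Hom_k(U[1]^{\otimes s}\otimes N,\Omega)$, $s\ge0$. So $\Hom_U(-,\hat\Omega)$ sends $U$-linear maps that are homotopy equivalences of complexes to quasi-isomorphisms. Define
$$\cN(n)=\Hom_U(W(n),\hat\Omega).$$
This is a $\Lambda_\cP$-module, and $\Phi(V,\Omega):=(\cP,\cN)$ is functorial for our morphisms. By Lemma \ref{lem:FV}, the maps $\hat\Omega\leftarrow\cN(0)\to\cN(n)$ are quasi-isomorphisms. Hence so is $\cN(0)\to|\cN|$.

Define $\mathrm{ev}:|\cN|\to\hat\Omega$ by $c\otimes f\mapsto\pm f(c\otimes\id_n)$. Its restriction to $\cN(0)$ is the map above, so it is a quasi-isomorphism. It is also $U$-linear. Indeed, by Yoneda's lemma an element $f\in\cN(n)$ induces a map $f_*:W(n)\to|\cN|$, which is $U$-linear by naturality of the operations. We have $\mathrm{ev}\circ f_*=f$, and the images of the $f_*$ span $|\cN|$. Thus there are natural weak equivalences
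$$(V,\Omega)\longleftarrow(QV,\hat\Omega)\xrightarrow{\ (\eta,\mathrm{ev})\ }C\Phi(V,\Omega).$$

Now suppose $(V,\Omega)=C(\cP_0,\cN_0)$. The map $QV\to\Tot\cP_0$ corresponds to a morphism $\cP\to\cP_0$. An element $x\in\cN_0(n)$ induces a $U$-linear map $x_*:W(n)\to\Omega$, and $x\mapsto j\circ x_*$ is a $\Lambda_\cP$-linear map $\cN_0\to\cN$. The composites
$$QV\to\Tot\cP\to\Tot\cP_0,\qquad|\cN_0|\to|\cN|\to\hat\Omega$$
are the resolution map and $j$. By two-out-of-three, the natural morphism $\Phi C(\cP_0,\cN_0)\to(\cP_0,\cN_0)$ is a weak equivalence.
\end{proof}

\section{The ungraded pair associated to a homotopy calculus}\label{sec:ungraded}

We now replace a dg pair by one whose components have cohomology only in degree zero, without changing its homotopy calculus.

\subsection{Attaching cells to the operad}

Given $\cP$, put $\cP_0=\cP$. Obtain $\cP_{i+1}$ from $\cP_i$ by freely adjoining a generator $y$ of arity $n$ with $dy=z$, for every cocycle $z\in\cP_i(n)$ of positive degree. The union $\cP'$ depends functorially on $\cP$, and its components have no cohomology in positive degrees.

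Let $\cE$ be the span of the adjoined generators. These all have degree $\ge0$. The graded operad $\cP'$ is the coproduct of $\cP$ with the free operad on $\cE$. It is thus a direct sum, over planar trees, of tensor products of components of $\cP$ and $\cE$. In these trees the root vertex is labelled by $\cP$, each input of a $\cP$-vertex is a leaf or carries an $\cE$-vertex, and each input of an $\cE$-vertex carries a $\cP$-vertex.

Give $\cP$ weight zero, and give each $y$ a positive weight larger than those occurring in $dy$. This grades the underlying graded operad and defines an exhaustive filtration $F_w\cP'$ by subcomplexes, with $F_0\cP'=\cP$. On the quotients $\gr_w\cP'$ only the differential of $\cP$ remains.

\begin{prop}\label{prop:cells}
Suppose that all finite tensor products of components of $\cP$ are coconnective. Then each $\cP'(n)$ has cohomology only in degree zero, and $\Tot\cP\to\Tot\cP'$ is a quasi-isomorphism. If $\cP$ is light, then the hypothesis holds and $\cP'$ is light.
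\end{prop}

\begin{proof}
By the description above, $\gr_w\cP'$ is coconnective. Let $w>0$, so that every tree has an $\cE$-vertex. Walk around the tree from left to right, starting at the root, and let $j$ be the number of leaves passed before the first $\cE$-vertex is reached. This decomposes $\gr_w\cP'(n)$ into subcomplexes indexed by $0\le j\le n$.

The coface $d^0$ adds a leaf at the far left, $d^{n+1}$ adds one at the far right, and each other $d^i$ doubles the $i$th leaf. So \eqref{eq:wall} holds, and $\Tot\gr_w\cP'$ is acyclic by Lemma \ref{lem:contract}. By Lemma \ref{lem:limits}(i), $\cP'/\cP$ is coconnective with acyclic totalisation. This proves the first two claims. The last follows from Lemma \ref{lem:light}.
\end{proof}

\subsection{The coinduced module}

For a $\Lambda_\cP$-module $\cN$, define a $\Lambda_{\cP'}$-module by
$$\cN'(n)=\Hom_{\Lambda_\cP}(\Lambda_{\cP'}(n,-),\cN).$$
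Evaluation at the identity gives a map $\cN'\to\cN$, and hence a natural morphism of dg pairs $(\cP,\cN)\to(\cP',\cN')$.

\begin{prop}\label{prop:coind}
If $\cP$ is light and $\cN$ is connective, then $\cN'$ is connective and $|\cN'|\to|\cN|$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Total weight filters $\Lambda_{\cP'}$ by $\Lambda_\cP$-bimodules, starting with $F_0=\Lambda_\cP$. The filtration splits when differentials are forgotten. Hence the simplicial object $\cN'$ is the limit of a tower of surjections that starts at $\cN$ and has kernels
$$K_w(n)=\Hom_{\Lambda_\cP}(\gr_w\Lambda_{\cP'}(n,-),\cN),\qquad w>0.$$
By Lemma \ref{lem:limits}(ii), it suffices to show that $K_w$ is connective and $|K_w|$ is acyclic.

Remove the root vertices from a forest in $\gr_w\Lambda_{\cP'}(n,m)$. What remains is a nonempty, cyclically ordered family of trees, each of which is a bare leaf or has an $\cE$-vertex at its root. Number them $0,\dots,l$, starting with the one that contains leaf $0$. The removed vertices then form an element of $\Lambda_\cP(l,m)$. This factorisation is unique, so
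$$\gr_w\Lambda_{\cP'}(n,-)\cong\bigoplus_l\Lambda_\cP(l,-)\otimes Z_w(n,l),$$
where $Z_w(n,l)$ is a direct sum of tensor products of components of $\cP$ and $\cE$. The complex $Z_w(n,l)$ is light, and therefore $K_w(n)=\prod_l\Hom_k(Z_w(n,l),\cN(l))$ is connective.

Next, walk around a forest in the cyclic direction, starting at leaf $0$. Let $j$ be the number of further leaves passed before the walk first touches an $\cE$-vertex. Such a vertex exists because $w>0$. The number $j$ is unchanged by postcomposition with $\Lambda_\cP$, so it decomposes $\gr_w\Lambda_{\cP'}(n,-)$ into submodules. The cofaces $d^0,\dots,d^j$ increase $j$ by one. The others leave it unchanged; in particular, $d^{n+1}$ inserts its new leaf before leaf $0$. Thus $|K_w|$ is acyclic by Lemma \ref{lem:contract}.
\end{proof}

\subsection{Removing the higher homology of the module}

\begin{prop}\label{prop:kill}
Let $(\cP,\cN)$ be a dg pair with $\cP$ light and $\cN$ connective. There is a natural weak equivalence $(\cP,\cN)\to(\cP,\cN^\infty)$ such that each $\cN^\infty(n)$ has homology only in degree zero.
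\end{prop}

\begin{proof}
Let $A(m)$ be the complex with zero differential given by $\cN(m)_q/d\cN(m)_{q+1}$ in homological degrees $q\ge1$, and by zero otherwise. The projection $\cN(m)\to A(m)$ is a chain map and is injective on $H_q$ for $q\ge1$. It corresponds to a map from $\cN$ to the cofree module
$$\cI(n)=\prod_m\Hom_k(\Lambda_\cP(n,m),A(m)).$$
Evaluating at the identity shows that $\cN(n)\to\cI(n)$ is also injective on $H_q$ for $q\ge1$.

Since $\Lambda_\cP(n,m)$ is light, $\cI(n)$ has homology only in degrees $\ge1$. Decompose $\Lambda_\cP(n,m)$ according to the number $j$ of leaves that follow leaf $0$ within its own tree. Then \eqref{eq:wall} holds. The resulting contractions pass to the product, so $|\cI|$ is acyclic.

Let $\cN^1$ be the mapping fibre of $\cN\to\cI$. The surjection $\cN^1\to\cN$ has kernel $\cI[-1]$, which is connective with acyclic realisation. Moreover, $H_q\cN^1(n)\to H_q\cN(n)$ is zero for $q\ge1$. Iterate, and let $\cN^\infty$ be the limit of the resulting tower. By Lemma \ref{lem:limits}(ii), it is connective and $|\cN^\infty|\to|\cN|$ is a quasi-isomorphism. For $q\ge1$, the towers of $H_q$ and $H_{q+1}$ have zero transition maps, so $H_q\cN^\infty(n)=0$ by Milnor's sequence. Finally, $\cI$ is covariant in the module and contravariant in the operad, which gives naturality.
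\end{proof}

\subsection{The equivalence}

We can now prove Theorem \ref{intro:main}, together with its variants over other rings.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $(V,\Omega)$ be a homotopy calculus with $V$ quasi-isomorphic to a light complex and $\Omega$ connective. Then it is weakly equivalent to $C(\cO,\cM)$ for some pair $(\cO,\cM)$.
\item[(ii)] If $k$ is a finite product of fields, then $C$ induces an equivalence between the localisations of pairs and of nonnegative homotopy calculi.
\item[(iii)] If $k$ is von Neumann regular, then $\Tot$ induces an equivalence between the localisations of ungraded operads with multiplication and of coconnective $E_2$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbf P$ be the category of pairs. Let $\mathbf P_h$ be the category of dg pairs whose components have cohomology only in degree zero. For a complex $X$, let $\tau X$ be the subcomplex $\cdots\to X^{-1}\to Z^0X$. On $\mathbf P_h$ there is a natural zigzag of componentwise quasi-isomorphisms
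\begin{equation}\label{eq:truncate}
(\cP,\cN)\leftarrow(\tau\cP,\cN)\to(\tau\cP,\tau\cN)\leftarrow(\tau\cP,H^0\cN)\to(H^0\cP,H^0\cN).
\end{equation}
For light $\cP$ and connective $\cN$, Propositions \ref{prop:cells}--\ref{prop:kill} give a natural weak equivalence
\begin{equation}\label{eq:Psi}
(\cP,\cN)\to\Psi(\cP,\cN):=(\cP',(\cN')^\infty)\in\mathbf P_h.
\end{equation}

(i) Let $(\cP,\cN)=\Phi(V,\Omega)$. Each $\cP(n)$ is K-projective and quasi-isomorphic to a light complex. It is thus homotopy equivalent to that complex, and so is light. Since $\cN$ is connective, we can take $(\cO,\cM)=H^0\Psi(\cP,\cN)$.

(ii) Let $\mathbf P_b$ be the category of dg pairs with coconnective operad and connective module. Let $\mathbf K_b$ be that of nonnegative homotopy calculi. Our functor factors as
$$\mathbf P\hookrightarrow\mathbf P_h\hookrightarrow\mathbf P_b\xrightarrow{\ C\ }\mathbf K_b.$$
Coconnective complexes are now light. By \eqref{eq:truncate}, \eqref{eq:Psi} and Proposition \ref{prop:dg}, the three functors have inverses $H^0$, $\Psi$ and $\Phi$ up to zigzags of natural weak equivalences. These inverses preserve weak equivalences by two-out-of-three. Hence each of the three functors induces an equivalence of localisations \cite{DwyKan1}.

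(iii) All $k$-modules are flat, so tensor products of coconnective complexes are coconnective by the K\"unneth formula. Proposition \ref{prop:cells} therefore applies to every coconnective $\cP$. Now repeat the proof of (ii) with all modules equal to zero.
\end{proof}

\section{Applications and examples}

\subsection{The calculi arising from cyclic opposite modules}\label{sec:calculi}

Here $k$ is a field. The following lemma will allow us to discard a formally adjoined unit.

\begin{lem}\label{lem:corner}
Let $(\cO,\cM)$ be a pair, and let $u\in H^0(\cO)$ be an idempotent with $\iota_u=\id$ on $H_\bullet(\cM)$. Then $(u\smallsmile H^\bullet(\cO),H_\bullet(\cM))$ is the calculus of a pair.
\end{lem}

\begin{proof}
View $u_1=u$ and $u_2=e-u$ as elements of $\cO(0)$. They are cocycles, so we may put $\pi_c=\mu\circ_1u_c=\mu\circ_2u_c$. By associativity of $\mu$, the $\pi_c$ are orthogonal idempotents in $\cO(1)$ with sum $\one$, and
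$$\pi_c\circ_1\mu=\mu\circ_1\pi_c=\mu\circ_2\pi_c.$$
They decompose $\cO(n)$ into summands indexed by colourings $(c_0,\dots,c_n)\in\{1,2\}^{n+1}$, where $c_0$ refers to the output. The forests $(\pi_{c_0},\dots,\pi_{c_n})$ decompose $\cM(n)$ in the same way. Write $\cO_c$ and $\cM_c$ for the summands of constant colour $c$.

In $\cO$, and in the linear dual of $\cM$, the coface $d^i$ repeats $c_i$ for $i\le n$, and $d^{n+1}$ appends $c_0$. So the constant and the nonconstant colourings span complementary subcomplexes of the unnormalised complexes. For a nonconstant colouring, let $j$ be maximal with $c_0=\dots=c_j$. Then \eqref{eq:wall} holds, and the nonconstant parts are acyclic by Lemma \ref{lem:contract}. Therefore
$$H^\bullet(\cO)=H^\bullet(\cO_1)\oplus H^\bullet(\cO_2),\qquad H_\bullet(\cM)=H_\bullet(\cM_1)\oplus H_\bullet(\cM_2),$$
and $u\smallsmile-$ and $\iota_u=\pi_1\bullet_0-$ are the projections onto the first summands.

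Each $\cO_c$ is an operad with identity $\pi_c$, multiplication $\pi_c\circ_1\mu$ and unit $u_c$. The inclusion $\cO_1\times\cO_2\to\cO$ is a morphism of operads with multiplication. The colourings containing a $2$ span a submodule of $\cM$ over $\cO_1\times\cO_2$. The quotient is $\cM_1$, on which $\cO_2$ acts by zero. Hence $(\cO_1,\cM_1)$ is a pair, and by naturality of the operations it has the required calculus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:calculi}]
The calculus of a pair is the homology of a $\cK_+$-algebra by Proposition \ref{prop:action}.

Conversely, suppose a calculus $(V,\Omega)$ is the homology of a $\cK_+$-algebra $(\tilde V,\tilde\Omega)$. Then $(ke\oplus\tilde V,\tilde\Omega)$ is a nonnegative $\cK$-algebra, in which an argument equal to $e$ is evaluated by composing with $e\in\cK(0)$. By Theorem \ref{thm:main}, its homology $(ke\oplus V,\Omega)$ is the calculus of a pair. Apply Lemma \ref{lem:corner} with $u$ the unit of $V$.

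In characteristic zero, algebras can be transported in either direction along a quasi-isomorphism of coloured dg operads without changing their homology \cite{Hin}. The zigzag from $\cK_+$ to its homology in Theorem \ref{thm:KS} may be assumed to induce the identity, after composition with an automorphism. So every calculus is the homology of a $\cK_+$-algebra.

Now let $k$ have characteristic $p>0$, and let $\varphi\in\cO(1)$ be a cocycle. The operators $l=\varphi\circ_1-$ and $r_i=-\circ_i\varphi$ on $\cO(2)$ commute, and $(l-r_1-r_2)\mu=0$. Hence $(l^p-r_1^p-r_2^p)\mu=0$, which says that the $p$-fold composite $\varphi^p$ is a cocycle. The bracket on $\cO(1)$ is the commutator, so $\mathrm{ad}(\varphi)^p=\mathrm{ad}(\varphi^p)$. Thus $p$th powers of inner derivations of the Lie algebra $H^1(\cO)$ are inner.

This fails for $\mathfrak g=kx\ltimes k^{p+1}$, where $x$ acts on the abelian ideal by a nilpotent Jordan block $N$ of size $p+1$, since $N^p\notin kN$. Let $V=k\oplus\mathfrak g[-1]$, with zero product on $\mathfrak g$. Then $(V,0)$ is a calculus that does not come from a pair.
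\end{proof}

\subsection{Dependence on the ground ring}\label{sec:rings}

\begin{prop}\label{prop:counter}
If $k$ is not von Neumann regular, there is a coconnective $E_2$-algebra that is not weakly equivalent to $\bar\cO^\bullet$ for any operad with multiplication $\cO$ in $k$-modules.
\end{prop}

\begin{proof}
Choose $a\in k$ with $a\notin a^2k$. Let $V$ be any $E_2$-algebra with $H^{-1}(V)=0$ and $a[e]=0$. Choose $\varepsilon\in V^{-1}$ with $d\varepsilon=ae$. Since $\{e,\cdot\}=0$, there is a map
$$\theta:H^2(V)\to H^0(V),\qquad[\sigma]\mapsto[\{\varepsilon,\sigma\}].$$
It is independent of $\varepsilon$ because $H^{-1}(V)=0$, and so it is preserved by weak equivalences. For $V=\bar\cO^\bullet$ we have $V^{-1}=0$, and hence $\theta=0$. It remains to find a coconnective $V$ with $\theta\ne0$.

Put $I=ak$ and $J=I/I^2$. Let $A$ be the commutative dg algebra given by the inclusion $I\to k$ in degrees $-1$ and $0$. It acts on $J$ through $k/I$. Inside the endomorphism operad of the trivial square-zero extension $A\ltimes J$, consider
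$$\cP(n)=A\oplus\Hom_k(A^{\otimes n},J).$$
Here $c\in A$ stands for $(b_1,\dots,b_n)\mapsto cb_1\cdots b_n$, and a map $A^{\otimes n}\to J$ is precomposed with the projections $A\ltimes J\to A$. This is a dg suboperad containing the multiplication and the unit.

The first summand is cosimplicially constant, and $A/k$ is $I$ placed in degree $-1$. Therefore $V=\Tot\cP$ is the direct sum of $A$ and of the modules $\Hom_k(I^{\otimes n},J)$, placed in degrees $2n\ge0$. So $V$ is coconnective, with $H^0(V)=k/I\oplus J$ and $H^2(V)=\Hom_k(I,J)$. Take $\varepsilon=a\in A^{-1}$, and let $\sigma:I\to J$ be the projection. Then $\theta(\sigma)=\pm\sigma\circ_1\varepsilon$ is, up to sign, the class of $a$ in $J$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:rings}]
The first assertion of (i) is Theorem \ref{thm:main}(i). Over $\mathbb Z$, a complex is quasi-isomorphic to the sum of two-term free resolutions of its cohomology groups. If it is coconnective with free $H^0$, these can be chosen in nonnegative degrees, and their sum is light by Lemma \ref{lem:light}.

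Part (ii) combines Theorem \ref{thm:main}(iii) with Proposition \ref{prop:counter}. A Noetherian von Neumann regular ring is a finite product of fields, so (iii) follows from Theorem \ref{thm:main}(ii) and from Proposition \ref{prop:counter}, applied with $\Omega=0$.
\end{proof}

\end{document}
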